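\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\Min}{Min}

\begin{document}
\title[CAT(0) spaces for the Ree and Suzuki groups]{Finite-dimensional CAT(0) Spaces for the Ree and Suzuki groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Ree or Suzuki group over an arbitrary field $K$. We show that every isometric action of $G$ on a complete CAT(0) space $Y$ of finite dimension has the same translation lengths as the action on a unique product $X$ of Bruhat-Tits spaces attached to finitely many valuations of $K$. If $G$ fixes no point at infinity, there is an equivariant map from $X$ to $Y$ that preserves distances up to a sublinear error. The error is bounded for semisimple actions, and it can be made zero if $Y$ is a Euclidean building and the valuations are non-discrete. In general it is unbounded, already in dimension two.
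\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a field of characteristic $p\in\{2,3\}$ with a {\it Tits endomorphism} $\theta$, that is, a square root of the Frobenius map. Let $G$ be a Ree or Suzuki group over $(K,\theta)$; by this we always mean the group generated by the root groups. Its spherical building $\Delta$ consists of the chambers fixed by a polarity of an ambient building $\dot\Delta$ of type ${\sf B}_2$, ${\sf G}_2$ or ${\sf F}_4$. The rank $e$ of $\Delta$ is one in the first two cases and two in the third.

Unless we say otherwise, valuations are real-valued and non-trivial. The formula
$$\nu^*(t)=\nu(t^\theta)/\sqrt p$$
defines an involution on the set of valuations of $K$, and $\nu$ is {\it $\theta$-invariant} if $\nu^*=\nu$. Each valuation $\nu$ determines a Bruhat-Tits space $\dot X_\nu$ of dimension $2e$ with $\dot\Delta$ at infinity. Hitzelberger, Kramer and Weiss \cite{HKW} proved that the Bruhat-Tits spaces with $\Delta$ at infinity are classified by the $\theta$-invariant valuations, and that each of them lies in the corresponding $\dot X_\nu$. A version for generalized affine buildings is given in \cite[\S7.3]{Sch}.

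In these results the space is assumed to be a building, its building at infinity is assumed to be $\Delta$, and the root groups are assumed to act in a prescribed way. Our goal is to remove all three assumptions. We let the abstract group $G$ act by isometries on any complete CAT(0) space of finite dimension. We then show that the action is still governed by valuations of $K$. Finitely many valuations now take the place of one, and those that are not $\theta$-invariant also occur.

The closest results of this kind known to us concern algebraic groups. Tits \cite{T77} studied their actions on $\R$-trees. Caprace and Monod \cite{CM} studied cocompact actions of simple groups over local fields on CAT(0) spaces. Here $K$ carries no topology, and the space need be neither locally compact nor cocompact. We rely throughout on the work of Kleiner \cite{Kl} and of Caprace and Lytchak \cite{CL} on finite-dimensional spaces.

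\section{Overview}
The {\it dimension} of a CAT(0) space $Y$ is the supremum of the covering dimensions of its compact subsets \cite{Kl}. We write $\partial Y$ for its boundary with the angular metric. The translation length of an isometry $g$ is
$$\ell_Y(g)=\inf_z d(z,gz)=\lim_n d(y,g^ny)/n.$$

\begin{notation}\label{model}
If $\nu=\nu^*$, let $X_\nu\subset\dot X_\nu$ be the Bruhat-Tits space of dimension $e$ constructed in \cite{HKW}. If $\nu\ne\nu^*$, let $X_\nu=\dot X_\nu$. Multiplying $\nu$ by a positive constant rescales $X_\nu$, and the polarity induces a $G$-equivariant isometry from $X_\nu$ to $X_{\nu^*}$. A {\it model} is a metric product
$$X=X_{\nu_1}\times\cdots\times X_{\nu_r}\qquad(r\ge0)$$
with the diagonal action of $G$, where $\nu_i$ is equivalent to neither $\nu_j$ nor $\nu_j^*$ for $i\ne j$. We identify models that differ by the order of the factors or by replacing some $\nu_j$ by $\nu_j^*$.
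\end{notation}

\begin{theorem}\label{main}
Let a Ree or Suzuki group $G$ act by isometries on a complete CAT(0) space $Y$ of finite dimension.
\begin{enumerate}
\item There is a unique model $X$ such that $\ell_Y(g)=\ell_X(g)$ for all $g\in G$. It satisfies $\dim X\le\dim Y$.
\end{enumerate}
Suppose in addition that $G$ fixes no point of $\partial Y$. Then the following hold:
\begin{enumerate}\setcounter{enumi}{1}
\item There are a $G$-equivariant map $\Psi\colon X\to Y$ and a non-decreasing function $\epsilon(s)=o(s)$ such that for all $x,x'\in X$,
$$|d(\Psi x,\Psi x')-d(x,x')|\le\epsilon(d(x,x')).$$
\item If the elements of $G$ act semisimply, $\epsilon$ can be taken to be constant.
\item If $Y$ is a Euclidean building or an $\R$-tree and none of the valuations of $X$ is discrete, $\Psi$ can be taken to be an isometric embedding.
\end{enumerate}
\end{theorem}

Every model occurs in (i), since we can take its completion for $Y$. In \ref{example} we show that the sublinear error in (ii) cannot be replaced by a bounded one. The condition on the valuations in (iv) holds for all $\theta$-invariant valuations, and for all valuations if $K$ is perfect. We do not know whether it can be dropped.

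The spaces of \cite{HKW} can now be characterized by their dimension alone.

\begin{corollary}\label{cor}
Suppose that $G$ fixes no point of $Y\cup\partial Y$ and that $\dim Y<2e$. Then $X=X_\nu$ for a unique $\theta$-invariant valuation $\nu$. If $Y$ is a Euclidean building or an $\R$-tree, it contains an equivariant isometric copy of $X_\nu$.
\end{corollary}

\begin{proof}
By \ref{main}.ii, $X$ is not a point. Each factor of $X$ has dimension $e$ or $2e$, so the claims follow from \ref{main}.i and \ref{main}.iv.
\end{proof}

Sections 3--5 contain what we need about CAT(0) spaces, about $G$ and about models. In Section 6 we obtain the valuations from a norm on $K$ defined by the action. Section 7 is the central step: there we show that subsets of $G$ which are bounded for these valuations are bounded in $Y$. We prove \ref{main} in Section 8 and give the example in Section 9.

\section{CAT(0) spaces of finite dimension}
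From now on $Y$ is a complete CAT(0) space of dimension $\kappa<\infty$ with a base point $y$. We put $|g|=d(y,gy)$ and $\ell=\ell_Y$. We fix a non-principal ultrafilter $\omega$ and write $Y^\omega$ for the ultralimit of the constant sequence $(Y,y)$. Our general reference is \cite{BH}.

\begin{theorem}\label{facts}
The following hold:
\begin{enumerate}
\item Ultralimits of complete CAT(0) spaces of dimension at most $\kappa$ are complete CAT(0) spaces of dimension at most $\kappa$. So is the Euclidean cone over $\partial Y$. Moreover $\dim(\R\times Y)=\kappa+1$.
\item A subset of $Y$ of diameter $\delta$ has circumradius at most $\delta\sqrt{\kappa/(2\kappa+2)}$.
\item A family of bounded closed convex subsets of $Y$ has a common point if any $\kappa+1$ of its members do.
\item If a chain of non-empty closed convex subsets of $Y$ has empty intersection, then the intersection of their boundaries is non-empty and has intrinsic radius at most $\pi/2$.
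\item If $Y$ is not a point, there are $y_1\in Y$ and a compact set $C\not\ni y_1$ such that every geodesic ending at $y_1$ can be prolonged to a point of $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i) see \cite{Kl} and \cite[\S2.1]{CL}. Assertions (ii) and (iv) are Theorems 1.3 and 1.1 of \cite{CL}. Assertion (iii) follows from Helly's theorem \cite[\S2.1]{CL}, applied to small neighborhoods of the sets, and the finite intersection property of bounded closed convex sets. Assertion (v) is due to Lytchak and Schroeder \cite{LS}; see \cite[\S2.2]{CL}.
\end{proof}

The next lemma is a variant of the existence of centers proved in \cite{BL}.

\begin{lemma}\label{center}
Let a group $\Gamma$ act on $Y$ and let $\xi_1,\xi_2,\ldots\in\partial Y$. Suppose that
$$\limsup_i\,\limsup_j\,\angle(\xi_j,g\xi_i)\le\pi/2$$
for every $g\in\Gamma$. Then $\Gamma$ fixes a point of $\partial Y$.
\end{lemma}

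\begin{proof}
Regard the $\xi_j$ as unit vectors in the cone over $\partial Y$, and put $\langle x,x'\rangle=\|x\|\|x'\|\cos\angle(x,x')$. This function is concave in each variable, because Busemann functions are convex. After passing to a subsequence, the angles $\angle(\xi_i,\xi_j)$ exceed $\pi/2$ by as little as we wish. By \ref{facts}.i--ii, all $\xi_j$ then lie in a ball of radius $\varrho<1$ about some $x_0$. Hence $\langle\xi_j,x_0\rangle\ge(1-\varrho^2)/2$ for all $j$.

Let $x$ lie in the closed convex hull of every tail of $(\xi_j)$. Then $\langle x,x_0\rangle>0$, so $x\ne0$. For $g\in\Gamma$ the hypothesis gives $\liminf_i\langle x,g\xi_i\rangle\ge0$, and hence $\langle x,gx\rangle\ge0$. Thus $\Gamma x$ has diameter at most $\sqrt2\|x\|$. By \ref{facts}.ii its circumradius is less than $\|x\|$. Its circumcenter is therefore a non-zero vector fixed by $\Gamma$.
\end{proof}

We call a finitely generated group of isometries {\it slow} if the maximum of $|g|$ over words $g$ of length $n$ is $o(n)$. This depends neither on the generators nor on $y$. An invariant non-empty closed convex set is {\it minimal} if it contains no smaller one. Part (i) of the following lemma is an elementary relative of Izeki's theorem on actions with zero drift \cite{Iz}.

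\begin{lemma}\label{growth}
Suppose that $Y$ is minimal for $\Gamma$ and is not a point. Then there is a finite set $\Theta\subset\Gamma$ such that the following hold:
\begin{enumerate}
\item No finitely generated subgroup containing $\Theta$ is slow.
\item A subgroup that contains $\Theta$ and is generated by elements of finite order fixes no point of $\partial Y^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $y_1$ and $C$ from \ref{facts}.v and let $2\varepsilon=d(y_1,C)$. By minimality and compactness, $C$ lies within $\varepsilon$ of the convex hull of $\Theta y_1$ for some finite $\Theta$. By the convexity of $d(\cdot,z)$,
$$\max_{g\in\Theta}d(gy_1,z)\ge d(y_1,z)+\varepsilon\qquad\text{for all }z\in Y.$$
Taking $z$ in the orbit of $y_1$, we find by induction words of length $n$ in $\Theta^{-1}$ that move $y_1$ by at least $n\varepsilon$. Thus (i) holds.

The inequality persists for $z\in Y^\omega$. Hence $\max_{g\in\Theta}b(gy_1)\ge b(y_1)+\varepsilon$ for every Busemann function $b$ on $Y^\omega$. An element of finite order fixing a point at infinity preserves its Busemann function. Thus (ii) holds.
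\end{proof}

Let $\Lambda(\Gamma)$ be the boundary of the closed convex hull of $\Gamma y$. It does not depend on $y$, since the hulls of two orbits are at finite Hausdorff distance.

\begin{lemma}\label{limit}
If $\Gamma$ has no minimal set in $Y$, then $\Lambda(\Gamma)$ is non-empty of intrinsic radius at most $\pi/2$, and $\Gamma$ fixes a point of $\partial Y$. This applies if $\Gamma$ has unbounded orbits and all its finitely generated subgroups are slow.
\end{lemma}

\begin{proof}
By Zorn's lemma, the hull of $\Gamma y$ contains a chain of invariant non-empty closed convex sets with empty intersection. Each of them has boundary $\Lambda(\Gamma)$, so \ref{facts}.iv applies. Choose $\xi_j\in\Lambda(\Gamma)$ within $\pi/2+1/j$ of every point of $\Lambda(\Gamma)$ and apply \ref{center}. The last assertion holds by \ref{growth}.i.
\end{proof}

\begin{lemma}\label{nilp}
Let $V$ be a nilpotent group of finite exponent acting on $Y$. There is a constant $c$ such that, for all $r$, every product $v$ of elements $v_i\in V$ with $|v_i|\le r$ satisfies $|v|\le2cr$.
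\end{lemma}

\begin{proof}
Choose $c$ so that any $\kappa+1$ elements of $V$ generate a group of order at most $c$. Any $\kappa+1$ of the $v_i$ then have a common fixed point within $cr$ of $y$, namely the circumcenter of an orbit. By \ref{facts}.iii, all the $v_i$ have such a common fixed point.
\end{proof}

\section{The Ree and Suzuki groups}
\begin{notation}\label{group}
Let $\mathbf G\subset\mathrm{SL}_N$ be the adjoint Chevalley group over $\Fp$ of type ${\sf B}_2$ or ${\sf F}_4$ if $p=2$, or of type ${\sf G}_2$ if $p=3$. Let $\mathbf T$ be its maximal torus and $x_a$ its root homomorphisms. In case ${\sf B}_2$, let $L$ be a $K^\theta$-subspace of $K$ that contains $1$ and generates $K$ as a ring. In the other cases let $L=K$.

The ambient group $\dot G$ is generated by the groups $x_a(L)$ for short $a$ and $x_a(L^\theta)$ for long $a$. With a suitable choice of signs, the polarity interchanges $x_a(t)$ and $x_{\tau a}(t^\theta)$ for short $a$. Here $\tau$ is an involution of the root system that preserves the set of simple roots. Let $U$ and $U^-$ be the centralizers of the polarity in the positive and negative unipotent subgroups of $\dot G$. Then $G=\langle U,U^-\rangle$. We put $H=G\cap\mathbf T(K)$ and $B=HU$.

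Let $a_1,\ldots,a_e$ be the short simple roots and put $z_i(h)=a_i(h)$ for $h\in H$. Then $(\tau a_i)(h)=z_i(h)^\theta$, so $h$ is determined by the $z_i(h)$.
\end{notation}

We use the following standard facts; see \cite[\S\S5--6]{HKW}, \cite{T61}, \cite{T83} and \cite[\S\S5, 11]{St}.

\begin{proposition}\label{structure}
\begin{enumerate}
\item $G/B$ is the set of chambers of $\Delta$. There is $w_0\in G\cap\mathbf G(\Fp)$ that inverts $\mathbf T$ and conjugates $U$ to $U^-$. Every pair of opposite chambers is a translate of $(B,w_0B)$.
\item The big cell of $\mathbf G$ is the set where a certain $D\in\Fp[\mathbf G]$ with $D(1)=1$ does not vanish. The coordinates of the three components of an element of the big cell are functions in $\Fp[\mathbf G][D^{-1}]$. The big cell meets $G$ in $U^-HU$.
\item $U$ is the product of the positive root groups $U_\alpha$ of $\Delta$. Each $U_\alpha$ is parametrized by $L$, $L^2$ or, in case ${\sf G}_2$, $L^3$. Its group law is given by the first one, two or three components of
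$$(r,s,t)(r',s',t')=(r+r',\ s+s'+r^\theta r',\ t+t'-rs'+sr'-r^{\theta+1}r').$$
\item The resulting {\it parameters} of $u\in U$ are polynomials over $\Fp$ in the Chevalley coordinates of $u$ and their images under $\theta$. Conjugation by $h\in H$ multiplies each parameter by the value at $h$ of a positive root.
\item For each simple root $a$, the $a$-coordinate maps $U$ onto $L$ if $a$ is short and onto $L^\theta$ if $a$ is long.
\end{enumerate}
\end{proposition}

The domain $\Z[\theta]=\Z[x]/(x^2-p)$ acts on $K^*$ by exponentiation.

\begin{lemma}\label{eta}
There are homomorphisms $\eta_1,\ldots,\eta_e\colon K^*\to H$ with $z_j(\eta_i(t))=t^{2p\delta_{ij}}$. There is also a positive multiple $m$ of $p$ such that for each positive root $a$ we have $a(\eta_i(t^\gamma))=t^m$ for all $t$, for suitable $i$ and $\gamma\in\Z[\theta]$.
\end{lemma}

\begin{proof}
Define $s\in\mathbf T(K)$ by $a_j(s)=t^{p\delta_{ij}}$ and $(\tau a_j)(s)=a_j(s)^\theta$. Since $K^pL\subset L$, the element $s$ normalizes $U$ and $U^-$. Hence $\eta_i(t):=s^2=sw_0s^{-1}w_0^{-1}$ lies in $H$. For each $a$ there is an $i$ such that $a(\eta_i(t))=t^\beta$ with $0\ne\beta\in\Z[\theta]$. Now $\beta$ divides a positive integer, and we let $m$ be a common multiple of these integers and $p$.
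\end{proof}

\section{Products of Bruhat-Tits spaces}
\begin{notation}\label{V}
Let $\V$ be a finite non-empty set of pairwise inequivalent valuations that is stable under $\nu\mapsto\nu^*$. Let $\nu_1,\ldots,\nu_r$ represent the orbits of this involution and let $X$ be the corresponding model. Put
$$R=\{t\in K\mid\nu(t)\ge0\text{ for all }\nu\in\V\}.$$
This ring is stable under $\theta$. For $k\ge0$, let $P(k)$ be the group of all $g\in G$ such that every entry $t$ of $g-1$ satisfies $\nu(t)>k$ for all $\nu\in\V$.

Let $G_\nu=G$ if $\nu=\nu^*$ and $G_\nu=\dot G$ otherwise, with the topology given by $\nu$. Let $U_\nu$, $U_\nu^-$, $H_\nu$, $N_\nu$ and $W_\nu$ be its unipotent subgroups, diagonal subgroup, monomial subgroup and Weyl group. Let $E_\nu$ be the standard apartment of $X_\nu$, with origin $o_\nu$. Let $P_\nu$ be the open subgroup of $G_\nu$ consisting of the matrices that are integral at $\nu$.
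\end{notation}

The space $X_\nu$ is the building of a valued root datum of $G_\nu$ \cite[\S\S5, 7]{HKW}. By \cite[6.4.9, 7.1.8, 7.3, 7.4]{BT}, therefore, $P_\nu$ is the stabilizer of the special point $o_\nu$, the group $N_\nu\cap P_\nu$ maps onto $W_\nu$, and
\begin{equation}\label{BT}
\begin{gathered}
X_\nu=G_\nu E_\nu,\qquad G_\nu=P_\nu H_\nu P_\nu,\\
P_\nu=(U_\nu\cap P_\nu)(U_\nu^-\cap P_\nu)(N_\nu\cap P_\nu).
\end{gathered}
\end{equation}

Products over $\nu$ will run over $\nu_1,\ldots,\nu_r$. Let $o=(o_\nu)$, let $P$ be the stabilizer of $o$ in $G$, and put $|g|_X=d(o,go)$. We call a subset of $G$ {\it $X$-bounded} if $|\cdot|_X$ is bounded on it. By \ref{BT}, this means that its matrix entries are bounded at every $\nu\in\V$.

Each $h\in H$ acts on the vector space $E=\prod E_\nu$ as the translation by a vector $v(h)$. In suitable linear coordinates on $E$,
$$v(h)=\big(\nu(z_i(h))\big)_{\nu\in\V,\ 1\le i\le e}.$$
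By weak approximation and \ref{eta}, $v(H)$ meets each coordinate axis non-trivially. It meets each axis densely if no member of $\V$ is discrete.

\begin{proposition}\label{dense}
\begin{enumerate}
\item $G$ is dense in $\prod G_\nu$. Likewise $U$, $U^-$ and $H$ are dense in the products of the groups $U_\nu$, $U_\nu^-$ and $H_\nu$.
\item Let $g\in G$ and suppose that $g\in P_\nu h_\nu P_\nu$ with $h_\nu\in H_\nu$ for each $\nu$. Then $g\in PhP$ for some $h\in H$ that acts on each $E_\nu$ as $h_\nu$ does. In particular, $G=PHP$.
\item $P$ is contained in a product of finitely many sets, each of which is finite or an $X$-bounded subset of $U$, $U^-$ or $H$.
\item The orbit $Go$ is cobounded in $X$. It is dense if no member of $\V$ is discrete.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a factor $G_\nu$ and let $u\in U$. Suppose first that $\nu=\nu^*$. Let $t$ tend to $1$ at $\nu$ and to $0$ at the other members of $\V$, and put $h=\prod_i\eta_i(t)$. Then $huh^{-1}$ tends to $u$ in the factor $G_\nu$ and to $1$ in the other factors.

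Suppose next that $\nu\ne\nu^*$, and let $a$ be $a_i$ or $\tau a_i$. Let $t_i$ tend to $1$ at $\nu$ if $a=a_i$ and at $\nu^*$ if $a=\tau a_i$. Let it tend to $0$ at all other members of $\V$. For $j\ne i$, let $t_j$ tend to $0$ at all members of $\V$. Put $h=\prod_j\eta_j(t_j)$. At $\nu$, the value $a(h)$ tends to $1$ and the other simple roots tend to $0$. In the other factors, all simple roots tend to $0$. Hence $huh^{-1}$ tends to $x_a(s)$ in the factor $G_\nu$, where $s$ is the $a$-coordinate of $u$, and to $1$ elsewhere.

We now use \ref{structure}.v and conjugate by $w_0$. In both cases, the closure of $G$ contains a generating set of the factor $G_\nu$. So $G$ is dense. The rest of (i) follows from \ref{structure}.ii, since the big cell is open and its three projections are continuous.

For (ii), write $g=k_\nu h_\nu k'_\nu$ with $k_\nu,k'_\nu\in P_\nu$. Choose $k\in G$ and $h\in H$ close to $(k_\nu)$ and $(h_\nu)$. Then $k$ and $h^{-1}k^{-1}g$ lie in every $P_\nu$.

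For (iii), let $g\in P$. By \ref{BT}, we have $g=u_\nu u_\nu^-w_\nu h_\nu$ with all four factors in $P_\nu$ and with $w_\nu$ in a fixed set of representatives of $W_\nu$. Approximate these four families, modulo the maximal ideals, by elements $u\in U$, $u^-\in U^-$, $w\in G$ and $h\in H$. Only finitely many $w$ are needed. The element $(uu^-wh)^{-1}g$ is congruent to $1$ at each $\nu_j$. By \ref{structure}.ii, it lies in $(U^-\cap P)(H\cap P)(U\cap P)$.

Finally, $Go=\prod G_\nu o_\nu$ by (i), so (iv) follows from \ref{BT}.
\end{proof}

\section{The valuations of an action}
\begin{notation}\label{standing}
In this section and the next, we assume that $G$ acts on $Y$ with no fixed point in $\partial Y$, that $Y$ is minimal, and that $Y$ is not a point. By \ref{growth}, there is a finite set $Q\subset U\cup U^-$ such that $\Gamma:=\langle Q\rangle$ is not slow and fixes no point of $\partial Y^\omega$. In particular, $\Gamma$ is infinite. Hence $K$ is not algebraic over $\Fp$, and so $K$ has a valuation.

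For $t\in K^*$ put
$$\mu(t)=\sum_i\big(|\eta_i(t)|+|\eta_i(t^\theta)|\big),\qquad
\bar\mu(t)=\sum_i\big(\ell(\eta_i(t))+\ell(\eta_i(t^\theta))\big).$$
Let $m$ be as in \ref{eta} and write $m=qm'$, where $q$ is a power of $p$ and $p\nmid m'$. For $r\ge0$, let $M_r$ be the additive group generated by the elements $t^m$ with $\mu(t)\le r$. For $a\in K$ put
$$\lambda(a)=\inf\{r\mid a^q\in M_r\}.$$
\end{notation}

We have $\mu(t^{-1})=\mu(t)$, $\mu(tt')\le\mu(t)+\mu(t')$ and $\mu(t^\theta)\le p\mu(t)$. Hence
\begin{equation}\label{M}
M_rM_s\subset M_{r+s},\qquad M_r^\theta\subset M_{pr}.
\end{equation}

\begin{lemma}\label{norm}
The function $\lambda$ is finite and $\lambda(1)=0$. For all $a,b\in K$,
$$\lambda(ab)\le\lambda(a)+\lambda(b),\quad \lambda(a\pm b)\le\max\{\lambda(a),\lambda(b)\},\quad\lambda(a^\theta)\le p\lambda(a).$$
\end{lemma}

\begin{proof}
By \ref{M}, only finiteness needs proof. The union $K_1$ of the $M_r$ is the ring of sums of $m$-th powers. It is a field, since $s^{-1}=s^{m-1}(s^{-1})^m$. The polynomial $(a^q+x)^{m'}$ takes values in $K_1$ at the infinitely many points $x=c^m\in K_1$. Its coefficient $m'a^q$ therefore lies in $K_1$.
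\end{proof}

\begin{proposition}\label{spectrum}
There is a set $\V$ as in \ref{V} such that the following hold:
\begin{enumerate}
\item $\lambda(a^n)=o(n)$ for each $a\in R$.
\item Either $\V=\{\nu,\nu^*\}$ for some $\nu$, or there is a constant $C$ with $|\nu(t)|\le C\bar\mu(t)$ for all $\nu\in\V$ and $t\in K^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\|a\|=\exp\lambda(a)$ for $a\ne0$ and $\|0\|=0$. By \ref{norm}, this makes $K$ a discrete commutative Banach ring. In such a ring, the spectral radius of an element is the maximum of its values under the bounded multiplicative seminorms \cite[Theorem 1.3.1]{Ber}. Let $\V_0$ be the set of valuations $\nu$, including the trivial one, with $-\nu\le\lambda$ on $K^*$. Then
\begin{equation}\label{radius}
\lim_n\lambda(a^n)/n=\max_{\nu\in\V_0}\big(-\nu(a)\big)\qquad(a\in K^*).
\end{equation}
If $\nu\in\V_0$, then $\nu\circ\theta/p\in\V_0$ by \ref{norm}. Since $\lambda(t^{\pm m'})\le\mu(t)$, we also have $|\nu(t)|\le\mu(t)$. Passing to powers of $t$ gives $|\nu(t)|\le\bar\mu(t)$.

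Suppose that $\V_0$ contains $k$ pairwise inequivalent non-trivial valuations. By weak approximation, they map some subgroup $\Z^k$ of $K^*$ onto a lattice in $\R^k$. On this subgroup, $\mu$ is comparable to a norm. Thus $t\mapsto(\eta_i(t)y,\eta_i(t^\theta)y)_i$ embeds $\Z^k$ quasi-isometrically in $Y^{2e}$. An asymptotic cone of $Y^{2e}$ then contains a bi-Lipschitz copy of $\R^k$, so $k\le2e\kappa$ by \ref{facts}.i.

If $\V_0$ has non-trivial members, let $\V$ be a set of representatives of their equivalence classes that is stable under $\nu\mapsto\nu^*$. Otherwise let $\V=\{\nu,\nu^*\}$ for an arbitrary valuation $\nu$. In both cases (i) holds by \ref{radius}.
\end{proof}

We fix this set $\V$ and use the notation of Section 5.

\begin{notation}\label{filt}
Let $S$ be a finite subset of $R$ containing $1$. The {\it filtration} defined by $S$ is the sequence $(A_n)$, where $A_n$ is the $\Fp$-span of the products of $n$ elements of $S\cup S^\theta$. Thus $A_nA_{n'}\subset A_{n+n'}$ and $A_n^\theta\subset A_{pn}$. By \ref{norm} and \ref{spectrum}.i, the maximum of $\lambda$ on $A_n$ is $o(n)$.
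\end{notation}

\begin{proposition}\label{unip}
For every filtration, $|u|=o(n)$ uniformly over all $u\in U$ whose parameters lie in $A_n$.
\end{proposition}

\begin{proof}
It suffices to treat one root group $U_\alpha$. Let $x$ be an indeterminate. The ring $\bigoplus_nA_nx^n$ is a finite module over the Noetherian subring generated by the elements $(sx)^q$ with $s\in S\cup S^\theta$. Since $K^qL\subset L$, the group $\bigoplus_n(A_n\cap L)x^n$ is a graded submodule. It is therefore finitely generated. So there is a finite set $Z_1\subset L$ such that each element of $A_n\cap L$ has the form $\sum_{l\in Z_1}b_l^ql$ with $b_l\in A_n$. Writing $M_rZ$ for the additive span of the products, we obtain
$$A_n\cap L\subset M_rZ_1,\qquad\text{where } r=1+\max_{A_n}\lambda=o(n).$$

Define the finite sets $Z_2=Z_1\cup Z_1^\theta Z_1$ and $Z_3=Z_2\cup Z_1Z_2$. Let $V_r$ be the set of elements of $U_\alpha$ whose parameters, as far as they are present, lie in
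$$M_rZ_1,\qquad M_{(p+1)r}Z_2,\qquad M_{(p+2)r}Z_3$$
respectively. By \ref{structure}.iii and \ref{M}, $V_r$ is a subgroup. Each parameter is additive on the subgroup where the earlier ones vanish. Hence $V_r$ is generated by elements having a single non-zero parameter, of the form $t^ml$ with $l\in Z_j$ and $\mu(t)\le(p+2)r$.

By \ref{structure}.iv and \ref{eta}, such a generator is the conjugate by some $\eta_i(t^\gamma)$ of one of finitely many fixed elements. So it moves $y$ by $O(r)$. By \ref{nilp}, the same holds for every element of $V_r$.
\end{proof}

\section{Bounded subgroups}
Given a filtration, we say that $h\in H$ has {\it degree} $n$ if every $z_i(h)$ lies in $A_n$ and is a unit of $R$. We do not assume that the inverses $z_i(h)^{-1}$ lie in $A_n$. This is what will allow us to clear denominators in \ref{slow}.

\begin{proposition}\label{torus}
For every filtration, $|h|=o(n)$ uniformly over all $h\in H$ of degree $n$.
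\end{proposition}

\begin{proof}
Choose $t_0\in K^*$ with $\nu(t_0)>0$ for all $\nu\in\V$, and let $h_0=\prod_i\eta_i(t_0)$. For $u\in U$, some conjugate of $u$ by a power of $h_0$ has its parameters in $R$. We add these parameters to $S$ and apply \ref{unip}. Since $H$ is abelian, we obtain
\begin{equation}\label{conj}
|huh^{-1}|=o(n)\quad\text{for fixed $u\in U$, uniformly over $h$ of degree $n$.}
\end{equation}

Suppose that all $z_i(h)$ are units of $R$. For a suitable filtration, $h^J$ and $h^{-J}$ both have degree $J$. Since $w_0$ inverts $H$, \ref{conj} gives $|h^Jgh^{-J}|=o(J)$ for each $g\in U\cup U^-$, and hence for each $g\in G$. Taking $g=w_0$, we get $|h^{2J}|=o(J)$. Thus $\ell(h)=0$.

Now suppose that the proposition is false. Then there are $\varepsilon>0$ and elements $h_k$ of degree $n_k\to\infty$ with $b_k:=|h_k|\ge\varepsilon n_k$. Let $j\ge2$. Since $\ell(h_k)=0$, the function $J\mapsto|h_k^J|-Jb_k/j$ on the non-negative integers attains its maximum at some $J=J(j,k)$. The maximum is at least $b_k/2$, as we see by taking $J=1$. Hence $J(j,k)\ge1$, and for $J=J(j,k)$ we have
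\begin{equation}\label{max}
|h_k^J|\ge Jb_k/j,\qquad |h_k^{J+J'}|\le|h_k^J|+J'b_k/j\quad\text{for all }J'\ge0.
\end{equation}
As $k\to\infty$, the segments $[y,h_k^{-J(j,k)}y]$ define a ray in $Y^\omega$. Call its endpoint $\xi_j$. The segments $[y,h_k^{J(j,k)}y]$ define a ray $\sigma_j$ with endpoint $w_0\xi_j$.

The group $B$ fixes $\xi_j$. Indeed, an element $h\in H$ moves both ends of $[y,h_k^{-J}y]$ by $|h|$. An element $u\in U$ moves the far end by $|h_k^Juh_k^{-J}|$. This is $o(Jn_k)$ by \ref{conj}, and hence $o(|h_k^J|)$ by \ref{max}. By convexity, $u$ moves each point of the limit ray by at most $|u|$. We may therefore put $\xi_j(gB)=g\xi_j$ for each chamber $gB$.

The Busemann function $\beta_j$ of $\xi_j$ is the limit of the convex functions
$$f_k=d(\cdot,h_k^{-J}y)-|h_k^J|,\qquad J=J(j,k).$$
Let $J'=J(i,k)$. Then $f_k(y)=0$, and by \ref{max},
$$f_k(h_k^{J'}y)\le J'b_k/j\le(i/j)|h_k^{J'}|.$$
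Hence $\beta_j(\sigma_i(s))\le(i/j)s$ for all $s\ge0$. The asymptotic slope of $\beta_j$ along $\sigma_i$ is $-\cos\angle(\xi_j,w_0\xi_i)$; see \cite[II.9.8]{BH}. By \ref{structure}.i, it follows that
\begin{equation}\label{angle}
\cos\angle\big(\xi_j(c),\xi_i(c')\big)\ge-i/j\quad\text{whenever $c$ and $c'$ are opposite.}
\end{equation}

Any finitely many chambers of $\Delta$ have a common opposite. Indeed, a chamber maximizing the sum of the distances to them is one, because the panels of $\Delta$ are infinite. Since $\Gamma$ is countable, we can therefore choose chambers $c_2,c_3,\ldots$ such that, for each $g\in\Gamma$ and each $i$, the chamber $c_j$ is opposite $gc_i$ for all large $j$. By \ref{angle}, the points $\xi_j(c_j)$ satisfy the hypothesis of \ref{center} in $Y^\omega$. So $\Gamma$ fixes a point of $\partial Y^\omega$, contrary to \ref{standing}.
\end{proof}

\begin{proposition}\label{slow}
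Every finitely generated subgroup of $P(0)$ is slow.
\end{proposition}

\begin{proof}
Let $S$ contain the matrix entries of the generators and of their inverses. Let $g$ be a word of length $n$, so that its entries lie in $A_n$. Since $g\in P(0)$, the element $D(g)$ is a unit of $R$. By \ref{structure}.ii, $g=u^-hu$ with $u^-\in U^-$, $h\in H$ and $u\in U$, and the $z_i(h)$ are units of $R$.

Put $c=D(g)^{1+\theta}$. By \ref{structure}.ii and \ref{structure}.iv, there is an integer $k\ge1$, independent of $g$, such that $c^{-k}A_{O(n)}$ contains the $z_i(h)$ and the parameters of $u$ and of $u':=w_0^{-1}u^-w_0$. Let $h_c=\prod_i\eta_i(c^k)$. Since $c^\theta=cD(g)^{p-1}$, every positive root takes on $h_c$ a value in $c^kA_{O(n)}$.

Thus $h_c$ and $h_ch$ have degree $O(n)$. By \ref{torus}, $|h_c|$ and $|h|$ are $o(n)$. The parameters of $h_cuh_c^{-1}$ and $h_cu'h_c^{-1}$ lie in $A_{O(n)}$. By \ref{unip}, $|u|$ and $|u^-|$ are therefore $o(n)$. All these estimates are uniform in $g$.
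\end{proof}

\begin{theorem}\label{bounded}
The function $|\cdot|$ is bounded on every $X$-bounded subset of $G$.
\end{theorem}

\begin{proof}
Suppose that every $P(k)$ has unbounded orbits in $Y$. By \ref{slow} and \ref{limit}, we can choose $\xi_k\in\Lambda(P(k))$ within $\pi/2+1/k$ of every point of $\Lambda(P(k))$. Given $g\in G$ and $i$, we have $P(j)\subset gP(i)g^{-1}$ for all large $j$. For such $j$ we have $\xi_j\in g\Lambda(P(i))$, so $\angle(\xi_j,g\xi_i)\le\pi/2+1/i$. By \ref{center}, $G$ fixes a point of $\partial Y$, contrary to \ref{standing}.

So some $P(k)$ has bounded orbits. Each $X$-bounded subset of $U$ or $U^-$ is conjugated into $P(k)$ by a power of the element $h_0$ from the proof of \ref{torus}. Hence $|\cdot|$ is bounded on it.

Let $h$ run through an $X$-bounded subset of $H$ and let $g\in Q$. Then $h^{-1}gh$ stays in an $X$-bounded subset of $U\cup U^-$, so $d(ghy,hy)$ is bounded. If the points $hy$ were unbounded, the segments from $y$ to a sequence of them would define a point of $\partial Y^\omega$ fixed by $\Gamma$. Hence $|h|$ is bounded. The theorem now follows from \ref{dense}.iii and \ref{dense}.ii.
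\end{proof}

\section{The Proof of \ref{main}}
We will use the following standard facts \cite[II.6.2, II.6.8]{BH}. Let $\Min(g)$ be the set where the displacement of $g$ equals $\ell(g)$. If $g$ and $g'$ are commuting semisimple isometries, then the projection onto $\Min(g)$ maps $\Min(g')$ into itself, and
\begin{equation}\label{min}
\emptyset\ne\Min(g)\cap\Min(g')\subset\Min(gg').
\end{equation}

\begin{proposition}\label{length}
Under the hypotheses of \ref{standing}, the valuations $\nu_j$ can be rescaled so that
$$\sup\big\{\big||g|-|g|_X\big|:|g|_X\le s\big\}$$
is finite for all $s$ and is $o(s)$. It is bounded if the elements of $H$ act semisimply. Moreover $\dim X\le\kappa$.
\end{proposition}

\begin{proof}
Choose elements of $H$ whose images under $v$ form a basis of $E$, and let $H_1$ be the free abelian group they generate. The function $|\cdot|$ on $H_1$ is symmetric and subadditive. So there is a seminorm $\|\cdot\|$ on $E$, the stable norm, such that
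\begin{equation}\label{stable}
|h|=\|v(h)\|+o(|h|_X)\qquad\text{as }|h|_X\to\infty
\end{equation}
for $h\in H_1$. Now $H$ is the product of $H_1$ and an $X$-bounded set. By \ref{bounded}, \ref{stable} therefore holds for all $h\in H$. In particular, $\ell(h)=\|v(h)\|$. If $H$ acts semisimply, the generators of $H_1$ have a common point of minimal displacement. By \ref{min}, the error in \ref{stable} is then bounded.

By \ref{stable}, the normed quotient of $(E,\|\cdot\|)$ embeds isometrically in an asymptotic cone of $Y$. It is therefore CAT(0), hence Euclidean \cite[II.1.14]{BH}, and its dimension is at most $\kappa$.

Let $w\in\prod W_\nu$ and $h\in H$. By \ref{dense}.ii, $h\in Ph'P$ for some $h'\in H$ with $v(h')=wv(h)$. By \ref{bounded}, $|h|-|h'|$ is bounded independently of $h$. Applying this to the powers of $h$, we see that $\|\cdot\|$ is invariant under $\prod W_\nu$. Each $W_\nu$ is an irreducible reflection group on $E_\nu$. Hence
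$$\|(x_1,\ldots,x_r)\|^2=\sum_jc_j\,d(o_{\nu_j},x_j)^2$$
for constants $c_j\ge0$.

We claim that all $c_j$ are positive. Suppose first that $r=1$. If $c_1=0$, then $|g|=o(|g|_X)$ because $G=PHP$, so $\Gamma$ is slow, contrary to \ref{standing}. Suppose next that $r>1$. Choose $t$ with $\nu_j(t)\ne0$ that is a unit at the other members of $\V$. The vectors $v(\eta_i(t))$ and $v(\eta_i(t^\theta))$ lie in $E_{\nu_j}$, and $\bar\mu(t)>0$ by \ref{spectrum}.ii. So again $c_j>0$.

We replace $\nu_j$ by $\sqrt{c_j}\,\nu_j$. Then $\|v(h)\|=|h|_X$ for all $h\in H$. The proposition now follows from $G=PHP$ and \ref{bounded}.
\end{proof}

\begin{proof}[Proof of \ref{main}.i--iii]
Suppose first that $G$ fixes no point of $\partial Y$. By \ref{limit}, $Y$ contains a minimal set. If this set is a point, we take $r=0$. Otherwise we apply \ref{length} to it. This gives a model $X$ with $\ell_Y=\ell_X$ and $\dim X\le\kappa$.

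By \ref{dense}.iv, we can choose representatives $x$ of the $G$-orbits in $X$ inside a bounded set. By \ref{bounded}, the stabilizer of each such $x$ fixes a point $y_x$ at uniformly bounded distance from $y$. Put $\Psi(gx)=gy_x$. Then (ii) and (iii) follow from \ref{length}.

If $G$ fixes a point of $\partial Y$, we use the dimension reduction of \cite{CL} and \cite{HIJKW}. Let $\sigma$ be a ray to this point. Then $G$ acts on the ultralimit of the spaces $(Y,\sigma(k))$. The two formulas for $\ell$ show that the translation lengths are unchanged. The ray becomes a line, and $G$ preserves its parallel set $\R\times Y'$ and acts on the factor $\R$ by translations. These are trivial, because $G$ is generated by elements of finite order. Hence $\ell_Y=\ell_{Y'}$, and $\dim Y'<\kappa$ by \ref{facts}.i. The existence of $X$ in (i) follows by induction on $\kappa$.

For uniqueness, take two models and choose a set $\V$ as in \ref{V} that represents all their valuations. For each of the two models, $\ell^2$ is given on $H$ by a quadratic form $\sum_jc_j\,d(o_{\nu_j},x_j)^2$ on $E$. The model is the product of the spaces $X_{\sqrt{c_j}\nu_j}$ with $c_j>0$. Since $v(H)$ contains a lattice, $\ell$ determines the $c_j$.
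\end{proof}

For (iv) we use the following theorem of Ramos-Cuevas \cite[Theorem 1.1]{RC}. Let $Y$ be a complete Euclidean building without Euclidean factor. Then every isometry $g$ of $Y$ is semisimple, and
\begin{equation}\label{gap}
d(z,\Min(g))\le C\,d(z,gz)\qquad\text{for all }z\in Y.
\end{equation}
Here $C$ depends only on $Y$ and, if $g$ is hyperbolic, on the type of the endpoint of an axis of $g$. For $\R$-trees, \ref{gap} is elementary.

\begin{proof}[Proof of \ref{main}.iv]
We may assume that $r\ge1$. The group $U$ has finite exponent, so by Burnside's theorem it acts on the Euclidean factor of $Y$ through a finite group. But $U$ is unbounded on every model other than a point. By \ref{main}.ii applied to the Euclidean factor, $G$ fixes a point of this factor. We can thus assume that \ref{gap} holds.

We first find a point whose orbit map is continuous. For $s>0$, let $y_s$ and $\varrho(s)$ be the circumcenter and circumradius of
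$$\Omega_s=\{gy\mid|g|_X\le s\}.$$
This set is bounded by \ref{bounded}. It is $P$-invariant, so $P$ fixes $y_s$. If $|g|_X\le\delta$, then $\Omega_s$ and $g\Omega_s$ both lie in $\Omega_{s+\delta}$. By the CAT(0) inequality, their circumcenters lie within $(\varrho(s+\delta)^2-\varrho(s)^2)^{1/2}$ of $y_{s+\delta}$. Choose a point $s$ at which the monotone function $\varrho$ is continuous, and put $z=y_s$. Then
\begin{equation}\label{cont}
d(z,gz)\to0\qquad\text{as }|g|_X\to0.
\end{equation}

Fix a coordinate axis of $E$, and let $H'$ be its preimage under $v$. By hypothesis $v(H')$ is dense in this axis. So for any $\delta>0$, each $h\in H'$ is a product $h_1\cdots h_k$ of elements of $H'$ with $|h_j|_X\le\delta$. By \ref{bounded}, the axes of all hyperbolic elements of $H'$ have the same pair of endpoints. Thus \ref{gap} holds on $H'$ with a single constant. By \ref{cont}, $d(z,\Min(h_j))\le\varepsilon$ for all $j$, where $\varepsilon\to0$ as $\delta\to0$.

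Projecting successively, we see that any $\kappa+1$ of the sets $\Min(h_j)$ have a common point within $(\kappa+1)\varepsilon$ of $z$. By \ref{facts}.iii, all of them do. By \ref{min}, this point lies in $\Min(h)$. Letting $\delta\to0$, we conclude that $z\in\Min(h)$.

By \ref{min} again, $d(z,hz)=\ell(h)=|h|_X$ for all $h$ in the group generated by the various subgroups $H'$. The image of this group is dense in $E$. By \ref{cont}, the equality therefore holds for all $h\in H$. Since $G=PHP$ and $P$ fixes $z$, the map $go\mapsto gz$ is well defined and isometric. By \ref{dense}.iv, it extends to $X$.
\end{proof}

\section{Appendix}
We show here that \ref{main}.iii fails without semisimplicity, even for $\theta$-invariant valuations. Such valuations exist: take $K=\Fp(s,t)$ with $s^\theta=t$ and $t^\theta=s^p$, and the monomial valuation with $\nu(s)=1$ and $\nu(t)=\sqrt p$. The idea of thickening a tree equivariantly is suggested by the examples in \cite{CM}.

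\begin{proposition}\label{example}
Let $e=1$ and let $\nu$ be $\theta$-invariant. Then $G$ acts on a complete CAT(0) space $Y$ of dimension two, with no fixed point in $\partial Y$ and with model $X_\nu$, in such a way that no equivariant map $X_\nu\to Y$ preserves distances up to a bounded error.
\end{proposition}

\begin{proof}
Let $f(r)=1+1/(r+10)$ and let $\Sigma=\R\times[0,\infty)$ with the metric $f(r)^2ds^2+dr^2$. Its curvature $-f''/f$ is negative. Put
$$\phi(r)=\int_0^r\frac{dx}{f(x)\sqrt{f(x)^2-1}},$$
and identify $(s,r)$ with the segment $[s-\phi(r),s+\phi(r)]$ of $\R$. By Clairaut's relation, the curves along which one endpoint of the segment is constant are geodesics. They meet the curves $r={\rm const}$ at the angle $\beta=\arccos(1/f(r))<\pi/6$.

Let $T'$ be a subtree of the tree $T=X_\nu$ that is a union of finitely many lines. Let $Y(T')$ be the set of its unoriented compact segments, including points. The segments in any one line form a copy of $\Sigma$. This makes $Y(T')$ a contractible piecewise Riemannian $2$-complex whose interior edges are geodesics.

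At a proper segment, the link is the complete bipartite graph on the directions at its two endpoints. An edge has length $2\beta$ if exactly one of its two directions points into the segment, and length $\pi-2\beta$ otherwise. Every circuit contains three long edges, or two long and two short edges. At a point of $T'$, the link is the complete graph on the directions at this point, with edges of length $\pi-2\beta$ and a pendant edge of length $\beta$ at each vertex. In both cases all circuits have length at least $2\pi$. Hence $Y(T')$ is CAT(0) \cite{BB}.

If $T'\subset T''$, a path that leaves a link of $Y(T')$ and returns to it through a new vertex has length at least $\pi$. Hence $Y(T')$ is convex in $Y(T'')$. Let $Y$ be the completion of the union of all the $Y(T')$. It is CAT(0), and $G$ acts on it. Each compact subset of $Y$ embeds in an ultralimit of spaces $Y(T')$, so $\dim Y=2$ by \ref{facts}.i.

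The group $P$ is transitive on the directions of $T$ at $o$, and there are at least three of them. So every point of the link at $o$ is moved at least $\pi/3$ by some element of $P$. Hence $P$ fixes no ray of $Y$ issuing from $o$, and $G$ fixes no point of $\partial Y$.

Let $x,x'\in T\subset Y$ be at distance $l$ in $T$. Their distance in $Y$ is realized in a copy of $\Sigma$. There the length element is at least $|ds|+\sqrt{1-f^{-2}}\,|dr|$. A path either reaches a given height $\varrho$ or stays below it. So for every $\varrho>0$,
$$\min\Big\{f(\varrho)l,\ l+2\int_0^\varrho\sqrt{1-f^{-2}}\,dr\Big\}\le d_Y(x,x')\le2\varrho+f(\varrho)l.$$
The integral diverges as $\varrho\to\infty$. Therefore $d_Y(x,x')-l$ is $o(l)$ and tends to infinity with $l$. The first statement shows that the model is $X_\nu$. The second proves the last claim, because every equivariant map $T\to Y$ is at constant distance from the inclusion on the orbit $Go$.
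\end{proof}

\end{document}
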